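\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{nosep}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\hba}{\hat{\ba}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\emd}{EMD}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lap}{Lap}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\Round}{Round}
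\DeclareMathOperator{\mean}{mean}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\allowdisplaybreaks

\title{Instance-Optimal Differentially Private Heatmaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study differentially private (DP) aggregation of users' distributions under the Earth Mover's Distance, the primitive behind private heatmaps. We show that a single DP algorithm is instance-optimal up to a \emph{constant} factor. On every input it matches the best DP estimator that is told the aggregate to within a factor of two at every point, up to an unavoidable additive $O(1/(\eps n))$. Earlier algorithms were optimal only in the worst case over sparse or low-dimensional inputs, or lost polylogarithmic factors.

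This algorithm is not efficient. A polynomial-time variant loses one logarithmic factor and attains the optimal sparse guarantee of Ghazi et al.\ for all sparsity levels and approximation ratios at once. The results hold in every fixed dimension.
\end{abstract}

\section{Introduction}

A heatmap summarizes where a population's mass lies: where people check in, or where they look in an image. Such data is personal, so it is natural to release the summary with differential privacy (DP)~\cite{DMNS06}. Ghazi et al.~\cite{GHK23} reduced this task to the following one. Each of $n$ users holds a distribution on a grid in $[0,1)^2$. Their sum is $\bs$, and we must privately estimate $\ba=\bs/n$ in the Earth Mover's Distance (EMD). Given $k$ and $\lambda\in(0,1)$, their $\eps$-DP algorithm outputs, with probability $0.99$, a distribution $\hba$ with
\begin{equation}\label{eq:old}
\emd(\hba,\ba)\le\lambda\cdot\min_{k\text{-sparse }\ba'}\emd(\ba',\ba)+O\Big(\frac{\sqrt k}{\lambda\eps n}\Big).
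\end{equation}
They also showed that the term $\sqrt k/(\eps n)$ is necessary in the worst case.

Sparsity is only one of the ways in which an input can be easy. If the users are spread along a road, the right side of~\eqref{eq:old} is $\Omega((\eps n)^{-2/3})$ for every $k$ and $\lambda$, although error $\tilde O(1/(\eps n))$ is possible. A real map mixes points, roads and regions at many scales. We ask for one algorithm that is as accurate as privacy permits on each of them.

\subsection{Our Results}

We compare against a \emph{competitor} that is designed with full knowledge of $\bs$. It must be $\eps$-DP, and it is charged its largest expected error over the aggregates $\bs'$ with $\bs\le\bs'\le2\bs$ coordinatewise. Let $\opt_\eps(\bs)$ be the least possible charge. The competitor thus knows the exact support, and the density within a factor of two, as in the notion of instance optimality of Feldman et al.~\cite{FMST24}. (Formal definitions are in Section~\ref{sec:prelim}.)

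\paragraph{Instance optimality.} Our main result is that this knowledge is worth only a constant factor.

\begin{theorem}[Informal]\label{thm:informal}
For every $\eps\le1$ there is an $\eps$-DP algorithm whose output satisfies, for every $\bs$,
\[
\E\,\emd(\hba,\ba)=O\Big(\opt_\eps(\bs)+\frac1{\eps n}\Big).
\]
\end{theorem}

The constant depends only on the dimension. The additive term cannot be $o(1/(\eps n))$ (Proposition~\ref{prop:additive}). In Theorem~\ref{thm:informal} the competitor is a function of the aggregate, as is the algorithm of~\cite{GHK23}. When each user holds one point, this is no restriction; in that model we prove the same bound with a $5\eps$-DP algorithm.

\paragraph{An efficient algorithm.} One step of the algorithm in Theorem~\ref{thm:informal} calls a minimax mechanism for a given finite set of points. We make no claim about computing this mechanism. Replacing it by Laplace noise gives the following.

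\begin{theorem}[Informal]\label{thm:informal2}
There is a polynomial-time $\eps$-DP algorithm, with no parameter other than $\eps$, that satisfies~\eqref{eq:old} for all $k$ and $\lambda$ simultaneously. For $\eps\le 1$, its expected error is at most $O(\log(2+\eps n))\cdot(\opt_\eps(\bs)+1/(\eps n))$.
\end{theorem}

In dimension $d\ge 2$ the additive term of~\eqref{eq:old} becomes $O(k^{1-1/d}/(\lambda^{d-1}\eps n))$. On the road above, the error is $O(\log^2(\eps n)/(\eps n))$. The algorithm of Theorem~\ref{thm:informal} has these guarantees too.

\subsection{Overview of Techniques}

Both theorems turn on one explicit quantity,
\begin{equation}\label{eq:Phi}
\Phi(\bs):=\sum_v r_v\min\{\bs(v),1/\eps\},
\end{equation}
where $v$ ranges over the dyadic cells of all levels and $r_v$ is the side length of $v$. We do not have a formula for $\opt_\eps(\bs)$. Instead, we show that the competitor can be simulated at an extra cost of $O(\Phi(\bs)/n)$, and that the competitor's own error is already of at least this order.

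The first step is to choose privately a tree of cells that captures the data. Dividing the budget among the levels, or raising the splitting threshold with the depth, would cost a logarithm. We let each cell take a \emph{toll} of $O(1/\eps)$ from the mass that reaches it and pass the rest down. The vector of all tolls has sensitivity one, whatever the depth, and we run the exponential mechanism over subtrees with the collected toll as the score.

Next, we move the data to the corners of the chosen cells and run the best mechanism for this now public set of points. To bound its error we build a candidate from the competitor. The competitor only works in a small box of inputs, so we first subtract a noisy estimate of the input. The few coordinates that still leave the box spill their excess up the tree.

The lower bound is the main difficulty. Errors at different scales can be repaired by the same transport plan, so lower bounds for separate scales cannot simply be added. We map EMD into $L_1$ using the counts of balls, and discount a ball by $k^{-3/2}$ if its boundary passes within relative distance $2^{-k}$ of the data. The discounts are summable, so the map expands distances by only a constant. On the other hand, a family of balls whose boundaries are that close to the data contains a prefix-sum problem of length $2^{\Omega(k)}$, which forces an error of order $k^{3/2}/\eps$. The two factors cancel, and every scale contributes in full.

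\subsection{Related Work and Discussion}

The closest work is that of Feldman et al.~\cite{FMST24}, who estimate a planar distribution from i.i.d.\ samples. Their error is within $(\log n)^{O(1)}$ of that of a competitor with $n/(\log n)^{O(1)}$ samples, and they ask whether these factors can be removed. We remove them for the aggregation problem, where the target is the data itself. We do not treat sampling error. A related benchmark for real-valued data is studied in~\cite{DKSS23}.

Worst-case rates on $[0,1]^d$ were obtained in~\cite{BSV24,HVZ23}. Two recent papers adapt to an intrinsic dimension $\sigma$. He~\cite{He26} uses PrivTree~\cite{ZXX16} to get error $O((\log(\eps n)/(\eps n))^{1/\sigma})$ for $\sigma>2$. Zare Moayedi et al.~\cite{ZAYA26} get $O((\eps n)^{-1/\sigma})$ for integers $\sigma\ge2$, plus a model selection term that dominates when $\sigma=1$. Our efficient algorithm gets $O((\eps n)^{-1/\sigma})$ for all real $\sigma>1$, with no selection term (Corollary~\ref{cor:rates}). Those two papers have a much better dependence on $d$; our constants are large and not optimized.

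We use several known ideas. Selecting a partition and then measuring it is the plan of~\cite{ZXX16,He26}, and our tolls resemble the slices of~\cite{CLN23}. The square-root division of the budget is a cell-by-cell form of that in~\cite{HVZ23}. The greedy choice of balls in Lemma~\ref{lem:net} is in the style of~\cite{MP03}, and Lemma~\ref{lem:rescale} adapts the extension argument of~\cite{BCSZ18}. The exponent $3/2$ for prefix sums under pure DP is due to Harrison and Leeman~\cite{HL26}, who prove it for root mean squared error; see also~\cite{BDL26}. We need a version for absolute error on uniformly random inputs, which we prove in Lemma~\ref{lem:prefix}. Like theirs, the proof decodes a planted step along a tree, an approach that goes back to~\cite{GKK23}.

\section{Notation and Preliminaries}\label{sec:prelim}

Fix $d\ge1$ and put $D:=2^d$. The constants in $\lesssim$ and $O(\cdot)$ depend only on $d$. The domain is the grid $G:=\{0,1/\Delta,\dots,1-1/\Delta\}^d$ with $\Delta=2^\ell$, $\ell\geq 1$, and $\dist$ is the $\ell_\infty$ distance. Using $\ell_1$, as in~\cite{GHK23}, changes only constants. We write $\delta_x$ for the unit mass at $x$ and $\bw(S):=\sum_{x\in S}\bw(x)$. For an aggregate $\bs\ne0$ we let $n:=\bs(G)$ and $\ba:=\bs/n$.

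A \emph{cell} $v$ of level $j\in\{0,\dots,\ell\}$ is the set of grid points in a half-open dyadic cube of side $r_v=2^{-j}$. Its lowest corner is $z_v$. The cells form a $D$-ary tree whose root is $G$ and whose leaves are single points. A \emph{subtree} is a set of cells that contains the root and is closed under taking parents. For a family $\mathcal F$ of cells, let $W(\mathcal F):=\sum_{v\in\mathcal F}r_v$. For $X\subseteq G$, let $\cC_X$ be the family of cells that meet $X$.

\subsection{Earth Mover's Distance}

The \emph{EMD norm} of $\bw\in\R^G$ is
\[
\|\bw\|:=\max\Big\{\sum_x f(x)\bw(x)\ :\ f\text{ is $1$-Lipschitz and }|f|\le1\Big\}.
\]
By Kantorovich duality, $\emd(\ba,\ba')=\|\ba-\ba'\|\le 1$ for distributions $\ba,\ba'$. Also $\|\delta_x-\delta_y\|=\dist(x,y)$ and $|\bw(G)|\le\|\bw\|\le\|\bw\|_1$.

\begin{lemma}\label{lem:seminorm}
Let $U\subseteq G$, and let $N$ be a seminorm on $\R^U$ with $N(\delta_x)\le K$ and $N(\delta_x-\delta_y)\le K\dist(x,y)$ for all $x,y\in U$. Then $N(\bw)\le K\|\bw\|$ for all $\bw\in\R^U$.
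\end{lemma}
\begin{proof}
By Hahn--Banach, $N(\bw)=\langle f,\bw\rangle$ for some $f\in\R^U$ with $|\langle f,\cdot\rangle|\le N$. This $f$ is $K$-Lipschitz and bounded by $K$. Extend it to a $K$-Lipschitz function on $G$ and truncate to $[-K,K]$.
\end{proof}

For $Y\subseteq G$, define $\Round_Y(\bw)$ as follows. Find $\hat\bu\in\R^Y_{\ge0}$ minimizing $\|\hat\bu-\bw\|$, and return $\hat\bu/\hat\bu(G)$, or any distribution if $\hat\bu=0$.

\begin{lemma}\label{lem:round}
If $\bu\in\R^Y_{\ge0}$ has mass $n>0$, then $\emd(\Round_Y(\bw),\bu/n)\le4\|\bw-\bu\|/n$.
\end{lemma}
\begin{proof}
We have $\|\hat\bu-\bu\|\le2\|\bw-\bu\|$ and $\|n\Round_Y(\bw)-\hat\bu\|=|n-\hat\bu(G)|\le\|\hat\bu-\bu\|$.
\end{proof}

\subsection{Differential Privacy}

We treat two models together. In the \emph{distribution model}, each user holds a nonnegative vector of mass at most one, and we set $\K=\R$. In the \emph{point model}, each user holds some $\delta_x$, and we set $\K=\Z$. In both, an algorithm receives the sum $\bs\in\K^G_{\ge0}$. In the point model this loses nothing, since the sum determines the multiset of users.

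\begin{defn}[\cite{DMNS06}]
Two inputs are \emph{neighbors} if their difference is nonnegative or nonpositive and has $\ell_1$ norm at most one. An algorithm $M$ is \emph{$\eps$-DP} if $\Pr[M(\bu)\in O]\le e^\eps\Pr[M(\bu')\in O]$ for all neighbors $\bu,\bu'$ and all events $O$.
\end{defn}

We freely use the Laplace mechanism, adaptive composition, post-processing and group privacy. A monotone map that does not increase differences of total mass sends neighbors to neighbors.

\subsection{Benchmarks}

With $M$ ranging over the $\eps$-DP algorithms that output a distribution, and $\bs'$ over $\K^G$, define
\[
\opt_\eps(\bs):=\inf_M\ \sup_{\bs\le\bs'\le2\bs}\ \E\,\emd\big(M(\bs'),\,\bs'/\bs'(G)\big).
\]
Throughout, $\theta$ is a fixed number in $[8D/\eps,\,12D/\eps]$. When $\eps\le1$ we take it to be a multiple of $4$. For nonempty $X\subseteq G$, we use the minimax errors on all inputs supported on $X$, and on a box of them:
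\[
R_\alpha(X):=\inf_M\sup_{\bu\in\K_{\ge0}^X}\E\|M(\bu)-\bu\|,\qquad
B_\alpha(X):=\inf_M\sup_{\bu\in(\K\cap[0,\theta])^X}\E\|M(\bu)-\bu\|.
\]
Here $M$ ranges over the $\alpha$-DP algorithms on the indicated domain with outputs in $\R^G$.

A \emph{budget} assigns $\eta_v>0$ to each cell so that the sum along every root-to-leaf path is at most one. Let
\[
\Gamma(\bs):=\inf_{\text{budgets }\eta}\ \sum_v\frac{r_v}{\eta_v}\min\{\bs(v),1/\eps\}.
\]

\section{Algorithm}\label{sec:algo}

This section presents the algorithm and proves the following two theorems. Theorem~\ref{thm:informal2} is derived from the second in Appendix~\ref{app:cons}.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1]$. In the distribution model there is an $\eps$-DP algorithm such that, for every $\bs\neq 0$,
\[
\E\,\emd(\hba,\ba)\lesssim\opt_\eps(\bs)+\frac1{\eps n}.
\]
In the point model there is a $5\eps$-DP algorithm with the same guarantee.
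\end{theorem}

\begin{theorem}\label{thm:efficient}
Let $\eps>0$. In both models there is an $\eps$-DP algorithm with $\E\,\emd(\hba,\ba)\lesssim\Gamma(\bs)/n$ whenever $\eps n\ge1$. With real arithmetic, its expected running time is polynomial in $\ell$ and the support size of $\bs$.
\end{theorem}

\subsection{Toll Transform}

\begin{defn}
For a cell $v$, let
\[
\varphi_v:=\Big(1-\sum_{c\supsetneq v}\frac\theta{\bs(c)}\Big)_+\qquad\text{and}\qquad m_v:=\varphi_v\,\bs(v),
\]
where the sum is over the strict ancestors of $v$ and $\theta/0=\infty$. The \emph{toll} of $v$ is $t_v:=m_v$ if $v$ is a leaf, and $t_v:=\min\{m_v,\theta\}$ otherwise. We call $v$ \emph{saturated} if $m_v\ge\theta$.
\end{defn}

Thus $m_v$ is the mass that reaches $v$ after each ancestor has taken its toll proportionally from all of its points.

\begin{lemma}\label{lem:toll}
Each $t_v$ is nondecreasing in $\bs$, and $\sum_{c\subseteq v}t_c=m_v$. If $v$ is not a leaf, the values $m_c$ of its children sum to $(m_v-\theta)_+$. Moreover $\bs=\sum_v\bs_v$, where $\bs_v\ge0$ is supported on $v$ and has mass $t_v$.
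\end{lemma}
\begin{proof}
Both $\varphi_v$ and $\bs(v)$ are nondecreasing in $\bs$, hence so is $t_v$. All children $c$ of $v$ have $\varphi_c=\varphi':=(\varphi_v-\theta/\bs(v))_+$. Their values $m_c$ therefore sum to $(m_v-\theta)_+=m_v-t_v$, and $\sum_{c\subseteq v}t_c=m_v$ follows by induction. Let $\bs_v$ be $(\varphi_v-\varphi')$ times the restriction of $\bs$ to $v$, with $\varphi':=0$ for a leaf. Along each path these coefficients telescope to $1$.
\end{proof}

Let $\cS$ consist of the root and the saturated cells. By Lemma~\ref{lem:toll}, $\cS$ is a subtree, and $m_v=0$ unless $v$ is the root or a child of a saturated cell. We write $v^*$ for the smallest cell of $\cS$ that contains $v$.

\subsection{The Algorithm}

For a subtree $T$, let $Y_T:=\{z_v:v\in T\}$. Let $\pi_T$ be the linear map that moves the mass at each $x$ to $z_v$, where $v$ is the smallest cell of $T$ containing $x$. It fixes every vector supported on $Y_T$.

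\begin{algorithm}[h]
\caption{\textsc{AdaptiveEMDAgg}}\label{alg:main}
\begin{algorithmic}[1]
\STATE \textbf{Input:} the aggregate $\bs$
\STATE $\kappa\leftarrow1/(4D)$
\STATE Sample a subtree $T$ with probability proportional to $\prod_{v\in T}\kappa\, e^{\eps t_v/2}$\label{line:tree}
\STATE $\bw\leftarrow M_T(\pi_T\bs)$
\RETURN $\hba:=\Round_{Y_T}(\bw)$
\end{algorithmic}
\end{algorithm}

Line~\ref{line:tree} is an exponential mechanism~\cite{MT07}. Define
\[
Z_v:=\kappa\, e^{\eps t_v/2}\prod_{c\text{ child of }v}(1+Z_c),
\]
the total weight of the trees rooted at $v$. We can sample $T$ from the top down, including each child $c$ of an included cell independently with probability $Z_c/(1+Z_c)$.

The mechanism $M_T$ takes inputs in $\K_{\ge 0}^{Y_T}$. We consider two choices.

\paragraph{Minimax choice (Theorem~\ref{thm:main}).} Let $\alpha_0=\eps/2$ in the distribution model and $\alpha_0=4\eps$ in the point model. For every $T$, fix in advance an $\alpha_0$-DP mechanism $M_T$ whose expected error is at most $R_{\alpha_0}(Y_T)+1/\eps$ on every input.

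\paragraph{Laplace choice (Theorem~\ref{thm:efficient}).} Let $\eta$ minimize $\sum_{v\in T}r_v/\eta_v$ among budgets on $T$, and call the minimum $\gamma(T)$. It can be computed from the bottom up: if the children of $v$ in $T$ have optimal values summing to $A$, then $v$ has optimal value $(\sqrt{r_v}+\sqrt A)^2$ and keeps the fraction $\sqrt{r_v}/(\sqrt{r_v}+\sqrt A)$ of the budget that reaches it. Put $\mathbf d_v:=\delta_{z_v}-\delta_{z_{\mathrm{parent}(v)}}$, and $\mathbf d_v:=\delta_{z_v}$ for the root. With independent noises, let
\[
M_T(\bu):=\sum_{v\in T}\big(\bu(v)+\Lap(2/(\eps\eta_v))\big)\,\mathbf d_v .
\]
This is $(\eps/2)$-DP, because the $\eta_v$ sum to at most one along each path. Without noise the sum telescopes to $\pi_T\bu=\bu$. Since $\|\mathbf d_v\|\le r_v$, we get
\begin{equation}\label{eq:laplace}
\E\|M_T(\bu)-\bu\|\le2\gamma(T)/\eps.
\end{equation}
In particular $R_{\alpha_0}(Y_T)\le2\gamma(T)/\eps$, so the minimax choice will inherit the error bound of Theorem~\ref{thm:efficient}.

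\subsection{Analysis}

We first analyze the tree. We then turn the competitor into a mechanism for $Y_T$. Both steps have an overhead, which is paid for by the following lemma, proved in Appendix~\ref{app:lb}.

\begin{lemma}\label{lem:lb}
For $\eps\le1$ and every nonempty $X\subseteq G$, we have $B_{2\eps}(X)\gtrsim\theta\,W(\cC_X)$.
\end{lemma}

\paragraph{Phase I: Selecting the Tree.}

\begin{lemma}\label{lem:tree}
Line~\ref{line:tree} is $(\eps/2)$-DP, and it has the following properties.
\begin{enumerate}[label=(\alph*)]
\item For $c\in\cS$ and $i\ge1$, the expected number of $v\in T$ that lie $i$ levels below $c$ and have $v^*=c$ is at most $D2^{1-i}$.
\item $\E\|\bs-\pi_T\bs\|\lesssim\theta\,W(\cS)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Adding mass at most one to $\bs$ decreases no toll and increases their total, which is $\bs(G)$, by at most one. So the weight of every subtree, and hence also the normalizer, is multiplied by a factor in $[1,e^{\eps/2}]$. This proves privacy.

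(a) If $m_v=0$, then all tolls in and below $v$ vanish, and induction gives $Z_v\le\kappa(1+2\kappa)^D\le2\kappa$. Such a cell is included with probability at most $1/(2D)$, given that its parent is. There are at most $D$ cells to count for $i=1$. They are not saturated, so their strict descendants have $m_v=0$. Each further level therefore multiplies the expected count by at most $1/2$.

(b) Call $v$ \emph{cut} if its parent is in $T$ and it is not. We claim that
\begin{equation}\label{eq:cut}
m_v\Pr[v\text{ is cut}]\lesssim\theta.
\end{equation}
This is clear if $v$ is not saturated. Otherwise, let $F$ be the set of saturated cells contained in $v$, which is a tree rooted at $v$, and let $A:=\sum_{c\in F}t_c\ge\theta|F|$. At most $D|F|$ unsaturated children of cells of $F$ receive the remaining mass, and each receives less than $\theta$. Hence $m_v\le A+D\theta|F|\le(D+1)A$. For $c\in F$ we have $\eps t_c/4\ge2D\ge\ln(1/\kappa)$, so $\kappa e^{\eps t_c/2}\ge e^{\eps t_c/4}$. Keeping only the term of $F$ in $Z_v$ gives
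\[
Z_v\ge e^{\eps A/4}\ge e^{\eps m_v/(4D+4)}.
\]
As $\Pr[v\text{ is cut}]\le1/Z_v$, claim~\eqref{eq:cut} follows.

Now decompose $\bs=\sum_c\bs_c$ as in Lemma~\ref{lem:toll}. If $c\in T$, then $\pi_T$ moves $\bs_c$ by at most $r_c$, and not at all if $c$ is a leaf. Every $c\notin T$ lies in exactly one cut cell $v$. The pieces inside $v$ have total mass $m_v$ and move by at most $2r_v$. Therefore
\[
\E\|\bs-\pi_T\bs\|\le\sum_{c\text{ not a leaf}}r_ct_c+2\sum_vr_vm_v\Pr[v\text{ is cut}]\lesssim\theta\sum_{v:\,m_v>0}r_v\lesssim\theta\,W(\cS).\qedhere
\]
\end{proof}

\paragraph{Phase II: From the Competitor to the Tree.}
In this phase $\eps\le1$. We pass from the competitor to a box on a set $X$, then to all inputs on $X$, and then to all inputs on $Y_T$. The set $X$ depends on $\bs$ and appears only in the analysis.

\begin{lemma}\label{lem:net}
If $n\ge\theta$, there is a nonempty $X\subseteq G$ such that
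\begin{enumerate}[label=(\alph*)]
\item $\dist(y,X)\le8r_v$ whenever $y\in v$ and $\bs(v)\ge\theta$;
\item $B_{2\eps}(X)\lesssim n\opt_\eps(\bs)+1/\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U_x$ be the smallest closed ball around $x$ with $\bs(U_x)\ge\theta$, and let $\rho(x)\geq 0$ be its radius. Scan $G$ in order of increasing $\rho$, adding $x$ to $X$ if it is farther than $8\rho(x)$ from all points added so far. Every $y$ then has $\dist(y,X)\le8\rho(y)$, which gives (a). Distinct $x,x'\in X$ satisfy $\dist(x,x')>8\max\{\rho(x),\rho(x')\}$. Hence the balls $U_x$, $x\in X$, are disjoint, and the map $\psi$ that collapses each of them to its center is $(4/3)$-Lipschitz on their union.

For $x\in X$, order the points of $U_x$. For $\tau\in[0,\theta]$, let $\iota_x(\tau)$ be the vector formed by the first $\tau$ units of the mass of $\bs$ in $U_x$. Put $\iota(\bu):=\sum_{x\in X}\iota_x(\bu(x))$. This map is monotone and preserves mass. In the point model it preserves integrality. Also $0\le\iota(\bu)\le\bs$.

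Let $M$ be a competitor whose charge is at most $\opt_\eps(\bs)+1/(\eps n)$. Given $\bu$ in the box, put $\bs':=\bs+\iota(\bu)$ and $\bw:=(\bs'(G)+\Lap(1/\eps))\,M(\bs')$. This is $2\eps$-DP in $\bu$, and
\[
\E\|\bw-\bs'\|\le2n\opt_\eps(\bs)+3/\eps.
\]
Output $\hat\bu\in[0,\theta]^X$ minimizing $\|\bw-\bs-\iota(\hat\bu)\|$. Then $\|\iota(\hat\bu)-\iota(\bu)\|\le2\|\bw-\bs'\|$. Pushing $\iota(\hat\bu)-\iota(\bu)$ forward by $\psi$ gives $\hat\bu-\bu$, and by Lemma~\ref{lem:seminorm} this increases the norm by a factor of at most $4/3$. This proves (b).
\end{proof}

\begin{lemma}\label{lem:spill}
For every nonempty $X$, we have $R_{3\eps}(X)\le B_{2\eps}(X)+O(\theta\,W(\cC_X))$.
\end{lemma}
\begin{proof}
Form a tree, ordered by inclusion, whose leaves are the points of $X$ and whose internal nodes are the cells with at least two children that meet $X$. An internal node has between $2$ and $D$ children; order them. Assign a point $p(v)\in X\cap v$ to each node as follows. A leaf gets its own point. For an internal node, go to its second child and then follow first children down to a leaf. Distinct internal nodes get distinct points, so each point is used at most twice.

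On input $\bu\in\K_{\ge0}^X$, first release $\tilde\bu$, obtained by adding $\Lap(1/\eps)$ to each coordinate and rounding to the nearest integer. Let $\be:=\bu-\tilde\bu$ and $h:=\theta/4$. From the bottom up, define
\[
\mathrm{in}_v:=\begin{cases}\be(x)&\text{if $v$ is the leaf }x,\\ \sum_{c\text{ child of }v}\mathrm{out}_c&\text{otherwise,}\end{cases}
\qquad \mathrm{out}_v:=\mathrm{in}_v-\clip_h(\mathrm{in}_v),
\]
where $\clip_h$ truncates to $[-h,h]$. Let $\bq:=\sum_v\clip_h(\mathrm{in}_v)\,\delta_{p(v)}$. Then $\bq+2h\mathbf 1$ lies in the box $(\K\cap[0,\theta])^X$. Given any $2\eps$-DP mechanism $M$ for the box, output
\[
\tilde\bu+M(\bq+2h\mathbf 1)-2h\mathbf 1.
\]

For fixed $\tilde\bu$, both $\bq$ and the overflow $\mathrm{out}_{\mathrm{top}}$ of the top node are nondecreasing in $\bu$, and $\bq(X)+\mathrm{out}_{\mathrm{top}}=\be(X)$. So $\bu\mapsto\bq$ sends neighbors to neighbors, and the whole mechanism is $3\eps$-DP.

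Its error is at most that of $M$ plus $\|\be-\bq\|$, where
\[
\be-\bq=\mathrm{out}_{\mathrm{top}}\,\delta_{p(\mathrm{top})}+\sum_{c\ne\mathrm{top}}\mathrm{out}_c\big(\delta_{p(c)}-\delta_{p(\mathrm{parent}(c))}\big).
\]
We show by induction that $\E\, e^{\eps|\mathrm{out}_v|/2}\le2$. At a leaf, $\E\, e^{\eps|\mathrm{in}_v|/2}\le2e^{1/4}\le2^D$. At an internal node the bound $2^D$ follows from the induction hypothesis, since the children's overflows are independent. As $|\mathrm{out}_v|=(|\mathrm{in}_v|-h)_+$ and $\eps h/2\ge D$, we get
\[
\E\, e^{\eps|\mathrm{out}_v|/2}\le1+e^{-D}2^D\le2.
\]
By Jensen's inequality, $\E|\mathrm{out}_v|\le2/\eps$. The points $p(c)$ and $p(\mathrm{parent}(c))$ both lie in the parent cell, so $\E\|\be-\bq\|\le(2/\eps)(1+D\,W(\cC_X))\lesssim\theta\,W(\cC_X)$.
\end{proof}

\begin{lemma}\label{lem:transfer}
For nonempty $X,Y\subseteq G$, we have $R_{4\eps}(Y)\le R_{3\eps}(X)+\frac1\eps\sum_{y\in Y}\dist(y,X)$.
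\end{lemma}
\begin{proof}
Let $\nu$ be the linear map that moves each $y\in Y$ to a nearest point of $X$, and let $M$ be a $3\eps$-DP mechanism for $X$. Release $\tilde\bu:=\bu+\xi$, where $\xi$ has independent $\Lap(1/\eps)$ coordinates on $Y$, and output $M(\nu\bu)+\tilde\bu-\nu\tilde\bu$. The error vector is $(M(\nu\bu)-\nu\bu)+(\xi-\nu\xi)$, and $\|\xi-\nu\xi\|\le\sum_y|\xi(y)|\dist(y,X)$.
\end{proof}

In the distribution model we can also undo the loss in the privacy parameter.

\begin{lemma}\label{lem:rescale}
If $\K=\R$, then $R_{\eps/2}(Y)\lesssim R_{4\eps}(Y)+1$.
\end{lemma}
\begin{proof}
Let $\alpha=4\eps\le4$. Take a nearly optimal $\alpha$-DP mechanism and round its outputs to a countable set, so that its error is at most $R_\alpha(Y)+1$. Let $p_\bu(o)$ be the probability of output $o$ on input $\bu$. Group privacy, applied through the coordinatewise minimum of $\bu$ and $\bu'$, gives $p_{\bu'}(o)\le e^{\alpha(\|\bu-\bu'\|_1+2)}p_\bu(o)$. Hence
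\[
\bar p_\bu(o):=\sup_{\bu'}\ p_{\bu'}(o)\,e^{-\alpha\|\bu-\bu'\|_1}
\]
lies between $p_\bu(o)$ and $e^{2\alpha}p_\bu(o)$. It also satisfies $\bar p_\bu(o)\le e^{\alpha\|\bu-\bu'\|_1}\bar p_{\bu'}(o)$ for all $\bu,\bu'$. Let $\bar M(\bu)$ sample $o$ with probability proportional to $\bar p_\bu(o)$. Its error is at most $e^{2\alpha}(R_\alpha(Y)+1)$, and its output probabilities on $\bu$ and $\bu'$ differ by a factor of at most $e^{2\alpha\|\bu-\bu'\|_1}$. So $\bu\mapsto16\,\bar M(\bu/16)$ is $(\eps/2)$-DP, with error at most $16e^8(R_\alpha(Y)+1)$.
\end{proof}

\paragraph{Finishing the Proof.}
By Lemma~\ref{lem:round}, either choice of $M_T$ satisfies
\begin{equation}\label{eq:split}
n\,\E\,\emd(\hba,\ba)\le\E\|\bs-\pi_T\bs\|+4\,\E\|\bw-\pi_T\bs\|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Privacy.} For fixed $T$, the map $\pi_T$ sends neighbors to neighbors. By Lemma~\ref{lem:tree} and composition, the algorithm is $(\eps/2+\alpha_0)$-DP.

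\emph{Utility.} The claim is trivial if $n<\theta$, so let $n\ge\theta$. Write $\Lambda:=n\opt_\eps(\bs)+1/\eps$ and $\cH:=\{v:\bs(v)\ge\theta\}$, so that $\cS\subseteq\cH$. Take $X$ from Lemma~\ref{lem:net}. Each cell of $\cH$ is within $8$ cells, in every coordinate, of a cell of $\cC_X$ of the same level. Thus $W(\cH)\le17^d\,W(\cC_X)$. With Lemmas~\ref{lem:lb} and~\ref{lem:net}(b),
\begin{equation}\label{eq:chain}
\theta\,W(\cS)\le\theta\,W(\cH)\lesssim\theta\,W(\cC_X)\lesssim B_{2\eps}(X)\lesssim\Lambda.
\end{equation}
By Lemma~\ref{lem:tree}(b), the first term of~\eqref{eq:split} is $O(\Lambda)$. By Lemma~\ref{lem:spill}, $R_{3\eps}(X)\lesssim\Lambda$.

For $v\in T$ we have $z_v\in v^*\in\cH$, so $\dist(z_v,X)\le8r_{v^*}$. Lemma~\ref{lem:tree}(a) then gives
\[
\E\sum_{y\in Y_T}\dist(y,X)\le8(1+2D)\,W(\cS).
\]
Lemma~\ref{lem:transfer} and~\eqref{eq:chain} yield $\E\,R_{4\eps}(Y_T)\lesssim\Lambda$. Using Lemma~\ref{lem:rescale} in the distribution model, we get $\E\,R_{\alpha_0}(Y_T)\lesssim\Lambda$ in both models. So the second term of~\eqref{eq:split} is also $O(\Lambda)$.
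\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:efficient}]
Privacy follows as above. Let $\eta$ be any budget. Define a new budget $\eta'$ by $\eta'_v:=\eta_v/2$ for $v\in\cS$, and $\eta'_v:=2^{-i-1}$ if $v$ lies $i\ge1$ levels below $v^*$. By Lemma~\ref{lem:tree}(a),
\[
\E\,\gamma(T)\le\E\sum_{v\in T}\frac{r_v}{\eta'_v}\le\sum_{c\in\cS}\Big(\frac{2r_c}{\eta_c}+\sum_{i\ge1}D2^{1-i}\cdot2^{-i}r_c\cdot2^{i+1}\Big)\lesssim\sum_{c\in\cS}\frac{r_c}{\eta_c}.
\]
Since $\eps n\ge1$, every $c\in\cS$ has $\bs(c)\ge1/\eps$. Hence $\E\,\gamma(T)/\eps\lesssim\Gamma(\bs)$, and likewise $\theta\,W(\cS)\lesssim\Gamma(\bs)$. The error bound follows from~\eqref{eq:split}, \eqref{eq:laplace} and Lemma~\ref{lem:tree}(b).

For the running time, every saturated cell meets the support of $\bs$, and $Z_v$ depends only on the level when $m_v=0$. So only $O(|\cS|+\ell)$ values of $Z_v$ are needed, and $\E|T|\lesssim|\cS|$. Finally, $\bw$ is supported on $Y_T$, so $\Round_{Y_T}$ is a linear program of size polynomial in $|T|$.
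\end{proof}

\section{Discussions and Future Directions}

We have shown that knowing the input to within a factor of two does not help a private EMD estimator by more than a constant factor, apart from an additive $O(1/(\eps n))$. The main open question is whether a constant factor can be reached in polynomial time. By our analysis, it suffices to find an efficient mechanism with error $O(R_\eps(Y))$ for a given public set $Y$. Two other questions concern the benchmark. One is to include sampling error, as in~\cite{FMST24}. The other is to extend the constant factor, in the distribution model, to competitors that see each user's distribution separately; against those we prove only the logarithmic factor. We have not evaluated the algorithms experimentally.

\appendix

\section{A Lower Bound for Every Instance}\label{app:lb}

This appendix proves Lemma~\ref{lem:lb} and deduces the following bound, with $\Phi$ as in~\eqref{eq:Phi}.

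\begin{theorem}\label{thm:lb}
For $\eps\le1$ and every $\bs\ne0$, we have $\Phi(\bs)\lesssim n\opt_\eps(\bs)+1/\eps$.
\end{theorem}

Set $\alpha:=24D\ge2\eps\theta$. In the next lemma, $M$ is an $\alpha$-DP mechanism from $\{0,1\}^X$ to $\R^X$, the input $\bb$ is uniform on $\{0,1\}^X$, and
\[
\err(S):=\E\,\big|(M(\bb)-\bb)(S)\big|\qquad\text{for }S\subseteq X.
\]

\begin{lemma}\label{lem:prefix}
There are $c,m_0>0$, depending only on $\alpha$, such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\err(S)\ge e^{-\alpha}/2$ for every nonempty $S$.
\item If $m\ge m_0$ and $\emptyset=S_{-1}\subset S_0\subset\dots\subset S_{2^m-1}$ satisfy $|S_i\setminus S_{i-1}|\ge2^m$ for all $i\geq 0$, then $\max_i\err(S_i)\ge c\,m^{3/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Pair the inputs that differ only in one fixed bit of $S$. The true counts of a pair differ by one, so the errors of any output against them sum to at least one. By privacy, the two expected errors sum to at least $e^{-\alpha}$.

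(b) Let $t:=\lfloor m/(10\alpha)\rfloor$ and $\beta:=10^{-6}\,t\sqrt m$. Suppose that $\err(S_i)\le\beta$ for all $i$. We derive a contradiction for large $m$.

\emph{Planting a step.} Draw $I$ uniformly from $\{0,\dots,2^m-1\}$, independently of $\bb$. Obtain $\bb'$ from $\bb$ by changing $t$ uniformly chosen zeros in the block $S_I\setminus S_{I-1}$ to ones. If the block has fewer than $t$ zeros, change all of them and call the draw \emph{short}. Let $\mathbf y:=M(\bb')$. Given $\bb$ and $I$, the law of $\mathbf y$ has density at most $e^{\alpha t}$ with respect to the law of $M(\bb)$. So the mutual information, in nats, satisfies
\begin{equation}\label{eq:info}
\mathcal I(I;\mathbf y\mid\bb)\le\alpha t\le m/10.
\end{equation}

The number of ones of $\bb$ in a block of size $N\ge2^m$ is binomial. This law is unimodal and has all atoms at most $N^{-1/2}$. Hence shifting it by $t$, and capping at $N$, changes it by at most $\zeta:=t2^{-m/2}$ in total variation. Likewise, a draw is short with probability at most $\zeta$. Given $I$, the restriction of $\bb'$ to the block is exchangeable and independent of the other bits. Consequently $(I,\bb',\mathbf y)$ is within $\zeta$ in total variation of the \emph{ideal law}, under which $\bb'$ is uniform and independent of $I$, and $\mathbf y=M(\bb')$.

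\emph{Decoding.} Let $H:=t+1000\beta$ and $E_i:=(\mathbf y-\bb')(S_i)$. Define
\[
g_i:=\clip_H\big((\mathbf y-\bb)(S_i)\big),\quad \xi_i:=\clip_H(E_i),\quad f_i:=\mathbf 1[i\ge I],\quad\chi_i:=\mathbf 1[\,|E_i|>H-t\,].
\]
The sequence $g$ can be computed from $(\bb,\mathbf y)$. Unless the draw is short, $(\mathbf y-\bb)(S_i)=E_i+tf_i$, and so
\begin{equation}\label{eq:signal}
|g_i-\xi_i-tf_i|\le t\chi_i.
\end{equation}
For a dyadic interval $L$ of indices, let $h_L(g)$ be the mean of $g$ on the right half of $L$ minus its mean on the left half.

Fix $j\in\{4,\dots,m-1\}$. Let $J$ be the dyadic interval of length $2^j$ that contains $I$, and let $J'$ be its sibling. A decoder that knows $\bb$, $\mathbf y$ and the bits of $I$ above position $j$ knows the pair $\{J,J'\}$. It guesses that $I$ lies in the member $L$ with the larger $h_L(g)$, which determines bit $j$. Let $p_j$ be its error probability.

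We have $h_{J'}(f)=0$. If $I$ has offset $o\in\{0,\dots,2^j-1\}$ in $J$, then $h_J(f)=2^{1-j}\min\{o,2^j-o\}$, which is at least $1/8$ with probability at least $7/8$. By~\eqref{eq:signal}, the guess is correct if the draw is not short, $h_J(f)\ge1/8$, and
\[
Q_j:=\sum_{L\in\{J,J'\}}\Big(|h_L(\xi)|+2t\,\mean_{i\in L}\chi_i\Big)<\frac t8 .
\]

Each $Q_j$ is a function of $(I,\bb',\mathbf y)$, and we bound it under the ideal law. There, $J$ and $J'$ are each uniform and independent of $(\xi,\chi)$, and $\E\chi_i\le10^{-3}$ by Markov's inequality. Orthogonality of the Haar basis gives $\sum_j\mean_{|L|=2^j}h_L(\xi)^2\le4H^2$. By Cauchy--Schwarz, $\sum_j\mean_{|L|=2^j}|h_L(\xi)|\le2H\sqrt m$. Thus, under the ideal law,
\[
\sum_j\E\,Q_j\le4H\sqrt m+0.004\,tm=4t\sqrt m+0.008\,tm.
\]
Applying Markov's inequality and returning to the true law, we get for large $m$
\[
\frac1{m-4}\sum_{j=4}^{m-1}p_j\le\frac18+2\zeta+\frac{32\sqrt m+0.064\,m}{m-4}\le\frac14 .
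\]
Let $H_2$ be the binary entropy function. The chain rule over the bits of $I$, Fano's inequality and the concavity of $H_2$ now give
\[
\mathcal I(I;\mathbf y\mid\bb)\ge(m-4)\big(\ln2-H_2(1/4)\big)>0.13\,(m-4).
\]
This contradicts~\eqref{eq:info} for large $m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lb}]
Let $M_0$ be a $2\eps$-DP mechanism for the box. Let $M(\bb)$ be a point of $\R^X$ nearest to $M_0(\theta\bb)/\theta$ in the EMD norm. By group privacy $M$ is $\alpha$-DP, and its error is at most $2/\theta$ times that of $M_0$. So it suffices to show that $\E\|M(\bb)-\bb\|\gtrsim W(\cC_X)$ for uniform $\bb$.

\emph{A seminorm.} For each level $j$, let $X_j$ be a maximal subset of $X$ with pairwise distances greater than $2^{1-j}$. At most $5^d|X_j|$ cells of level $j$ meet $X$, so
\begin{equation}\label{eq:nets}
\sum_{j=0}^\ell2^{-j}|X_j|\ge5^{-d}\,W(\cC_X).
\end{equation}
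Fix $j$ and $z\in X_j$, and write $r=2^{-j}$. For $\tau\in(0,r)$, let $S_{z,\tau}:=\{x\in X:\dist(x,z)\le\tau\}$. Let $k=k_{j,z}(\tau)$ be the integer with
\[
2^{-k}r<\min_{x\in X}|\dist(x,z)-\tau|\le2^{1-k}r.
\]
It is defined for all but finitely many $\tau$, and $k\ge1$ because $z\in X$. For $\bw\in\R^X$, set
\[
N(\bw):=\sum_{j=0}^\ell\sum_{z\in X_j}\int_0^{2^{-j}}k_{j,z}(\tau)^{-3/2}\,|\bw(S_{z,\tau})|\,d\tau.
\]

At each level, a point lies within $r$ of at most one $z\in X_j$. Hence $N(\delta_x)\le2$. Now let $\bw=\delta_x-\delta_y$ and $\varrho=\dist(x,y)>0$. At most two centers $z$ contribute at each level. For each, only radii $\tau$ between $\dist(x,z)$ and $\dist(y,z)$ contribute. These have measure at most $\min\{\varrho,r\}$, and they satisfy $k_{j,z}(\tau)>\log_2(r/\varrho)$. Therefore
\[
N(\delta_x-\delta_y)\le2\sum_{j:\,2^{-j}\le2\varrho}2^{-j}+2\varrho\sum_{j:\,2^{-j}>2\varrho}\big(\log_2(2^{-j}/\varrho)\big)^{-3/2}\lesssim\varrho.
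\]
By Lemma~\ref{lem:seminorm}, $N(\bw)\lesssim\|\bw\|$ on $\R^X$. In view of~\eqref{eq:nets}, it remains to prove, for each $j$ and $z\in X_j$, that
\begin{equation}\label{eq:ball}
\int_0^rk_{j,z}(\tau)^{-3/2}\err(S_{z,\tau})\,d\tau\gtrsim r.
\end{equation}

\emph{One ball.} Choose an integer $k_0\ge4m_0+4$ with $\sum_{k>k_0}16\cdot2^{-k/2}\le1/2$. Choose $c'>0$ with $c'k_0^{3/2}\le e^{-\alpha}/2$ and $8^{3/2}c'\le c$. Let
\[
A_k:=\{\tau\in(0,r):\ k_{j,z}(\tau)=k\ \text{ and }\ \err(S_{z,\tau})<c'k^{3/2}\}.
\]
By Lemma~\ref{lem:prefix}(a), $A_k$ is empty for $k\le k_0$. We claim that for $k>k_0$ its measure is less than $16\cdot2^{-k/2}r$.

Suppose not, and put $m:=\lfloor k/4\rfloor\geq m_0$. Take a maximal set of radii $\tau_1<\tau_2<\cdots$ in $A_k$ that are more than $2^{2-k}r$ apart. It has at least $2^{k/2+1}\ge2^m(2^m+1)$ elements. For each $i$ there is $x_i\in X$ with $|\dist(x_i,z)-\tau_i|\le2^{1-k}r$. These points are distinct, and $\dist(x_i,z)$ lies strictly between the radii adjacent to $\tau_i$. So the balls with radii $\tau_{2^m+1},\tau_{2(2^m+1)},\dots,\tau_{2^m(2^m+1)}$ form a chain as in Lemma~\ref{lem:prefix}(b). All of them have $\err<c'k^{3/2}\le c\,m^{3/2}$, a contradiction.

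The sets $A_k$ thus cover at most half of $(0,r)$. Almost everywhere else the integrand in~\eqref{eq:ball} is at least $c'$, which proves~\eqref{eq:ball}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
If $n<\theta$, then $\Phi(\bs)\le2n\lesssim1/\eps$. Otherwise, let $\cH=\{v:\bs(v)\ge\theta\}$. Each maximal cell $c\notin\cH$ is a child of a cell of $\cH$, and $\sum_{v\subseteq c}r_v\bs(v)\le2r_c\theta$. Hence $\Phi(\bs)\lesssim\theta\,W(\cH)$, and~\eqref{eq:chain} completes the proof.
\end{proof}

This proof runs the competitor only on inputs $\bs+\iota(\theta\bb)$ with $\bb\in\{0,1\}^X$. Such an input arises from the original dataset by adding, for each $x$ with $\bb(x)=1$, a fixed group of $\theta$ users whose sum is $\iota_x(\theta)$. So Theorem~\ref{thm:lb} also holds for competitors that see the individual users.

\section{Implications for Sparse and Low-Dimensional Inputs}\label{app:cons}

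The following corollary contains Theorem~\ref{thm:informal2}. We assume $\eps n\ge1$, since~\eqref{eq:old} and the bound in (a) are trivial otherwise.

\begin{corollary}\label{cor:rates}
The algorithm of Theorem~\ref{thm:efficient} has the following guarantees.
\begin{enumerate}[label=(\alph*)]
\item If $\eps\le1$, then $\E\,\emd(\hba,\ba)\lesssim\log(2+\eps n)\,\big(\opt_\eps(\bs)+1/(\eps n)\big)$.
\item If $d\ge2$, then with probability $0.99$, for all $k\ge1$ and all $\lambda\in(0,1)$,
\[
\emd(\hba,\ba)\le\lambda\min_{k\text{-sparse }\ba'}\emd(\ba',\ba)+O\Big(\frac{k^{1-1/d}}{\lambda^{d-1}\eps n}\Big).
\]
\item Let $\sigma\ge1$ and $1\le A\le\eps n$. Suppose that at most $A2^{\sigma j}$ cells of level $j$ meet the support of $\bs$, for every $j$ with $A2^{\sigma j}\le\eps n$. Then the expected error is $O_\sigma((A/(\eps n))^{1/\sigma})$ if $\sigma>1$, and $O(A\log^2(2+\eps n)/(\eps n))$ if $\sigma=1$.
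\end{enumerate}
\end{corollary}
\begin{proof}
In each case we exhibit a budget. Let $\Phi_j\le2^{-j}n$ be the contribution of level $j$ to $\Phi(\bs)$.

(a) Let $L:=\lceil\log_2(\eps n)\rceil+1$. Give budget $1/(2L)$ to each level $j<L$, and $2^{-(j-L)/2}/8$ to each level $j\ge L$. Then $\Gamma(\bs)\lesssim L\,\Phi(\bs)+2^{-L}n\lesssim L\,\Phi(\bs)$, because $\Phi(\bs)\ge1/\eps$. Now apply Theorem~\ref{thm:lb}.

(b) Let $C$ be the support of a $k$-sparse distribution $\ba'$. Call a cell $v$ \emph{near} if $\dist(v,C)\le r_v/\lambda$, and \emph{far} otherwise. The near cells form a subtree. Level $j$ has at most $\min\{2^{jd},K\}$ of them, where $K:=k(5/\lambda)^d$. Put $q:=(\log_2K)/d$. Since $d\ge2$, the side lengths of the near cells of level $j$ sum to at most $K^{1-1/d}2^{-|j-q|}$. Give these cells budget $2^{-|j-q|/2}/16$. The near cells then contribute $O(K^{1-1/d}/\eps)$ in total.

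Give budget $2^{-i/2}/8$ to each cell that lies $i\ge0$ levels below a maximal far cell $c$. The sum along every path is at most one. The cells inside $c$ contribute $O(r_c\bs(c))$, and $r_c\bs(c)\le\lambda\sum_{x\in c}\bs(x)\dist(x,C)$. As $\sum_x\bs(x)\dist(x,C)\le n\emd(\ba',\ba)$, we obtain
\[
\Gamma(\bs)\lesssim\lambda n\emd(\ba',\ba)+\frac{k^{1-1/d}}{\lambda^{d-1}\eps}.
\]
By Markov's inequality, $\emd(\hba,\ba)\lesssim\Gamma(\bs)/n$ with probability $0.99$, and this event does not depend on $k$ or $\lambda$. Dividing $\lambda$ by a constant gives the claim.

(c) Giving level $j$ a budget proportional to $\sqrt{\Phi_j}$ shows that $\Gamma(\bs)\le(\sum_j\sqrt{\Phi_j})^2$. Let $q:=\sigma^{-1}\log_2(\eps n/A)$. We have $\Phi_j\le A2^{(\sigma-1)j}/\eps$ for $j\le q$, and $\Phi_j\le2^{-j}n$ for $j>q$. Both bounds equal $n(A/(\eps n))^{1/\sigma}$ at $j=q$. For $\sigma>1$ they decay geometrically on both sides. For $\sigma=1$ the first has at most $q+1$ equal terms.
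\end{proof}

\section{The Additive Term Is Necessary}

\begin{proposition}\label{prop:additive}
Let $C\ge1$, $\eps\le1$ and $K:=16(8C+1)$. Suppose that an $\eps$-DP algorithm has expected error at most $C\opt_\eps(\bs)+\gamma/(\eps\,\bs(G))$ on every $\bs\neq 0$. Then $\gamma\ge e^{-K-1}$.
\end{proposition}
\begin{proof}
We may assume $\gamma\le1$. Take $x,y\in G$ at distance $1/2$, let $\mu:=\lceil K/\eps\rceil$, and let $n\ge\mu$ be an integer. Put $\bs_0:=n\delta_x$ and $\bs_1:=n\delta_x+\mu\delta_y$. Clearly $\opt_\eps(\bs_0)=0$. Adding Laplace noise to the two counts and applying Lemma~\ref{lem:round} shows that $\opt_\eps(\bs_1)\le8/(\eps n)$.

On $\bs_1$, the algorithm therefore has error at most $K/(8\eps n)$ with probability at least $1/2$. The normalization of $\bs_1$ is at distance at least $K/(4\eps n)$ from $\delta_x$, so in that event the output is at distance at least $K/(8\eps n)$ from $\delta_x$. By group privacy, the output on $\bs_0$ is this far from $\delta_x$ with probability at least $e^{-K-1}/2$. The expected error on $\bs_0$ is thus at least $e^{-K-1}/(\eps n)$.
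\end{proof}

\end{document}
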